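# Hydrodynamics of a noisy spin chain from an exact collision integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nearly integrable systems are often modeled by adding one fitted relaxation time to generalized hydrodynamics, because the collision integral of a local perturbation is hard to compute at strong coupling. We obtain it in closed form for spin transport in the XXZ chain with on-site noise. The result holds in linear response at infinite temperature and zero magnetization, for every anisotropy $\Delta=\cos(\pi l/m)$. It describes a jump process in rapidity, which we diagonalize for dephasing noise. This fixes the relaxation time and diffusion constant with no free parameter, and bounds the error of the relaxation-time approximation. The weak-noise diffusion constant is discontinuous in $\Delta$ and falls as $1/\ln m$. Assuming the usual completeness of the conserved charges, we derive the kinetic equation from the microscopic dynamics. Without that assumption, we prove that the predicted diffusion constant is a lower bound at every noise strength.

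---

Many one-dimensional quantum systems lie close to an integrable point. Their early dynamics is carried by stable quasiparticles and follows generalized hydrodynamics (GHD) [1]. Weak perturbations eventually scatter these quasiparticles and restore diffusion. The crossover is governed by a Boltzmann equation whose collision integral is given by the golden rule [2,3].

This collision integral is rarely known. It has been evaluated for spatially smooth noise, long-range couplings and weakly interacting particles [2–5]. Local perturbations transfer large momenta, and at strong coupling they have mostly been treated numerically, with truncated sets of charges or sums over Bethe states [6,7]. Lopez-Piqueres, Ware, Gopalakrishnan and Vasseur [8] therefore proposed the generalized relaxation-time approximation (GRTA), in which all broken charges decay in one time $\tau$. It matches simulations well and has since been used to compute Navier–Stokes coefficients [9]. However, $\tau$ must be fitted, the error is uncontrolled, and numerics can show several relaxation times [10]. Even the XXZ chain with on-site dephasing has been studied mainly numerically [11], with exact solutions at the free-fermion point [12].

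Here we replace the GRTA by the exact collision integral for spin transport in the easy-plane XXZ chain with on-site noise. The noise transfers all momenta with equal weight, and the interactions are strong. We know of no earlier closed form in such a spin chain.

We avoid form factors altogether. The charges that carry spin are matrix product operators labeled by a spectral parameter [13,14]. Their overlaps depend only on the difference of spectral parameters, once suitably normalized. Our key observation is that this remains true when one inserts *any function of the dephasing operator*. A Fourier transform then diagonalizes the collision operator. All proofs are in the Supplemental Material.

**Boltzmann equation.** We take $H=\sum_n h_{n,n+1}$, with $h=S^xS^x+S^yS^y+\Delta S^zS^z$, and add an independent white-noise field along $z$ on each site. Noise-averaged operators obey

$$
\partial_tO=i[H,O]+\frac\gamma2\sum_n(\sigma^z_nO\sigma^z_n-O)\equiv(iL-\gamma N)O. \tag{1}
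$$

Here $L=[H,\cdot\,]$, and $N$ multiplies a string of letters $1,\sigma^z,\sigma^\pm$ by its number of $\sigma^\pm$. The rate $\gamma$ is quadratic in the noise amplitude. The noise conserves magnetization and heats the chain to infinite temperature. We study linear response about that state at zero magnetization.

We represent an extensive operator by its density, translating every string so that it starts at site 0. Densities form a Hilbert space with $\langle O,O'\rangle={\rm tr}(O^\dagger O')/{\rm tr}\,1$. We work in the *spin sector*, which consists of the densities that conserve total $S^z$ and are odd under spin flip. It contains the magnetization $M=\sigma^z$ and its current $j=i(\sigma^+\sigma^--\sigma^-\sigma^+)$.

Unless stated otherwise,

$$
\Delta=\cos\eta,\qquad \eta=\pi l/m,\qquad \alpha=\pi/m,
$$

with $0<l<m$ coprime. The known charges in the spin sector are $M$ and the quasilocal family $Y_a$, $a\in\mathbb R$, of Refs. [13,14]. Let $\mathcal K$ be their closed span. The linearized Boltzmann equation is the projection of Eq. (1) onto $\mathcal K$ [2,6]. Streaming comes from the operator $A$ that sends a density to its current, and the collision operator $\mathcal J$ is the projection of $N$.

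In rapidity space the state is a function $f(\lambda,x,t)$, the local magnetization is $\int d\lambda\,\mu f$, and

$$
\partial_tf+v(\lambda)\,\partial_xf=-\gamma\mathcal Jf, \tag{2}
$$

$$
\mu(\lambda)=\frac{\sin\alpha}{\alpha\,(\cosh2\lambda+\cos\alpha)},\qquad
v(\lambda)=\frac{\sin\eta\,\sinh2\lambda}{\cosh2\lambda+\cos\alpha}. \tag{3}
$$

The normalized weight $\mu$ and the velocity $v$ of the spin-carrying quasiparticles are known from GHD [15], and we rederive them. The GRTA replaces $\gamma\mathcal Jf$ by $(f-\int\mu f)/\tau$.

**Exact collision integral.** Our main result is

$$
(\mathcal Jf)(\lambda)=\int d\lambda'\,\mu(\lambda')\,w(\lambda,\lambda')\,[f(\lambda)-f(\lambda')], \tag{4}
$$

where, with $u=\lambda-\lambda'$ and $E(u)=\sinh^2u+\sin^2\alpha$,

$$
\boxed{\;w(\lambda,\lambda')=\frac{\coth mu}{\sinh u}\,\frac{\cos\alpha\cosh(\lambda+\lambda')+\cosh u\cosh2u}{E(u)}-\frac{m}{\sinh^2mu}\;} \tag{5}
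$$

The precise statement is as follows. The assignment

$$
M\mapsto1,\qquad Y_a\mapsto f_a(\lambda)=\sinh a+\cosh a\,\tanh m(\lambda-a) \tag{6}
$$

extends to a unitary map from $\mathcal K$ onto $L^2(\mu\,d\lambda)$. It turns the projection of $A$ into multiplication by $v$. For any finite combination $O$ of the charges, with image $f$,

$$
\langle O,NO\rangle=\frac12\iint d\lambda\,d\lambda'\,\mu(\lambda)\mu(\lambda')\,w(\lambda,\lambda')\,|f(\lambda)-f(\lambda')|^2. \tag{7}
$$

Equation (4) denotes the operator defined by the closure of this form.

The kernel is symmetric and satisfies $w\ge2$, so Eq. (4) is a Markov jump process with detailed balance. The GRTA amounts to taking $w$ constant. This is exact for free fermions ($m=2$), where $w=2$. In every interacting case $w$ diverges as $u^{-2}$, so small jumps in rapidity are infinitely frequent.

The method also covers spin relaxation. Axially symmetric Pauli noise damps a string at the rate $N/T_2+N_z/T_1$, where $N_z$ counts the letters $\sigma^z$. Its collision operator is therefore a linear combination of Eq. (7) and

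$$
\langle O,(N+N_z)O\rangle=\int d\lambda\,\mu|f|^2+\frac{\sin^2\alpha}{4\alpha^2}\iint d\lambda\,d\lambda'\,\frac{\coth u\,\coth mu}{E(u)}\,|f(\lambda)-f(\lambda')|^2. \tag{8}
$$

From now on we consider pure dephasing.

**Relaxation rates.** Constants are the zero mode of $\mathcal J$. On functions of zero mean, $\mathcal J$ is unitarily equivalent to multiplication by

$$
\Gamma(k)=\Gamma_0+\frac{\sin2\alpha}{2\alpha}\int_{-\infty}^\infty du\,\frac{(1-\cos ku)\coth mu}{E(u)\sinh u},\qquad
\Gamma_0=1+\tan\frac\alpha2\sum_{r=1}^{m-1}\frac1{\sin r\alpha}, \tag{9}
$$

where $k$ ranges over the real line. The spectral gap postulated in the GRTA thus exists and equals $\gamma\Gamma_0$. For $m\ge3$ it is the edge of an unbounded continuum. At $\Delta=\frac12$, the anisotropy used in Ref. [8],

$$
\Gamma(k)=\frac73+\frac{k}{\sqrt3}\tanh\frac{\pi k}6. \tag{10}
$$

For large denominators, $\Gamma(k)/\ln m\to1+k^2$.

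In time units of $1/\gamma$, the current autocorrelation function of Eq. (2) is

$$
C(t)=\frac{\pi\sin^2\eta}{8}\int dk\,\frac{e^{-\Gamma(k)t}}{\hat G(k)\cosh^2(\pi k/2)},\qquad
\hat G(k)=\frac{\alpha\sin\alpha}{\cosh\alpha k-\cos\alpha}. \tag{11}
$$

As a check, $C(0)=\sin^2\eta\,[1-\sin(2\alpha)/2\alpha]/(2\sin^2\alpha)$ is the Prosen–Ilievski Drude weight [13]. The time integral of $C$ is $(1-\Delta^2)d_m$, where

$$
d_m=\frac\pi8\int\frac{dk}{\hat G(k)\,\Gamma(k)\cosh^2(\pi k/2)},\qquad d_2=\frac14,\qquad d_m\sim\frac1{4\ln m}\quad(m\to\infty). \tag{12}
$$

**Spin transport.** We now connect these formulas to the infinite chain evolving under Eq. (1). Let $S(q,t)$ be the spatial Fourier transform of $\langle\sigma^z_n(t)\sigma^z_0\rangle$, and let $R(s)=\int_0^\infty dt\,e^{-st}\langle j,j(t)\rangle$. We define the Green–Kubo diffusion constant by $D=\limsup_{s\downarrow0}R(s)$.

Three bounds hold without any assumption:

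$$
\frac{(1-\Delta^2)\,d_m}{\gamma}\le D\le\frac1{4\gamma}\qquad\text{for }\Delta=\cos(\pi l/m)\text{ and all }\gamma>0, \tag{13}
$$

$$
|\ln D(\Delta,\gamma)-\ln D(\Delta',\gamma)|\le\frac{|\Delta-\Delta'|}{\gamma}\qquad\text{for all real }\Delta,\Delta', \tag{14}
$$

$$
\liminf_{\gamma\to0}\ \gamma\ln(1/\gamma)\,D\ge\frac{1-\Delta^2}{4}\qquad\text{for every }|\Delta|<1. \tag{15}
$$

For equalities we use *completeness*, the statement that every conserved density in the spin sector lies in $\mathcal K$. This is the standard premise of GHD for this model [15], and we do not prove it. Under this premise alone, as $\gamma\to0$,

$$
S(\gamma q,t/\gamma)\to\int d\lambda\,\mu\,\big[e^{t(iqv-\mathcal J)}1\big],\qquad
\gamma R(\gamma s)\to\int_0^\infty dt\,e^{-st}C(t), \tag{16}
$$

$$
\gamma D\to(1-\Delta^2)\,d_m. \tag{17}
$$

The first limit is uniform on bounded time intervals. Thus Eq. (2) describes the whole crossover from ballistic to diffusive transport, and the lower bound (13) is saturated at weak noise.

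The coefficient in Eq. (17) is positive at each rational $\eta/\pi$, yet arbitrarily small at nearby rationals with large denominators. The Drude weight has no such dips: it tends to $(1-\Delta^2)/3$ as $m\to\infty$. Completeness and Eq. (14) further imply that $\liminf_{\gamma\to0}\gamma D=0$ on a dense $G_\delta$ set of anisotropies. There the golden-rule scaling $\tau\propto1/\gamma$ fails, although by Eq. (15) it fails by at most a logarithm. A different fractal dependence of diffusion on $\Delta$ was found for dilute impurities in Ref. [19].

**Accuracy of the GRTA.** Let $\langle\cdot\rangle_k$ be the average with the normalized weight in Eq. (11). The GRTA reproduces Eq. (17) for exactly one relaxation time, $\gamma\tau=\langle1/\Gamma\rangle_k$. With this choice,

$$
\sup_{t\ge0}\left|\frac{C(t)}{C(0)}-e^{-t/\gamma\tau}\right|\le\frac12\ln\big[\langle\Gamma\rangle_k\langle1/\Gamma\rangle_k\big]. \tag{18}
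$$

At $\Delta=\frac12$ the weight is proportional to ${\rm sech}(\pi k/2)\,{\rm sech}(\pi k/6)$. The integrals give $\gamma\tau\approx0.40$ and $\gamma D\approx0.118$, and the bound (18) is about $0.005$. As $m\to\infty$ the bound tends to $\frac12\ln\frac65<0.1$, while $\gamma\tau\sim3/(4\ln m)$. In this limit $\tau$ is three quarters of the inverse gap.

A single exponential therefore describes the current well, even though the rate spectrum is unbounded. However, a value of $\tau$ fitted at one anisotropy cannot be carried over to a neighboring one when the noise is weak.

**Discussion.** We have replaced the fitted collision term of Ref. [8] by an exact one for a strongly interacting chain with local noise. The solution is limited to linear spin transport at infinite temperature and zero magnetization. It does not cover static perturbations or states far from equilibrium, where the GRTA remains the practical tool. The spin-flip even charges also have matrix product forms, so energy relaxation may be accessible by similar means. It also remains open whether the logarithm in Eq. (15) is attained at typical irrational $\eta/\pi$.

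## References

[1] O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).

[2] A. J. Friedman, S. Gopalakrishnan and R. Vasseur, Phys. Rev. B **101**, 180302 (2020).

[3] J. Durnin, M. J. Bhaseen and B. Doyon, Phys. Rev. Lett. **127**, 130601 (2021).

[4] A. Bastianello, J. De Nardis and A. De Luca, arXiv:2003.01702.

[5] M. Panfil, S. Gopalakrishnan and R. M. Konik, Phys. Rev. Lett. **130**, 030401 (2023); L. Biagetti et al., arXiv:2408.00593.

[6] F. Lange, Z. Lenarčič and A. Rosch, arXiv:1801.07646; I. Ulčakar and Z. Lenarčič, arXiv:2310.03809.

[7] I. Bouchoule, B. Doyon and J. Dubail, SciPost Phys. **9**, 044 (2020).

[8] J. Lopez-Piqueres, B. Ware, S. Gopalakrishnan and R. Vasseur, arXiv:2005.13546.

[9] S. Santra, M. Łebek and M. Panfil, Phys. Rev. E **114**, 024155 (2026), building on M. Łebek and M. Panfil, arXiv:2404.14292.

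[10] M. Mierzejewski, J. Pawłowski, P. Prelovšek and J. Herbrych, SciPost Phys. **13**, 013 (2022).

[11] M. Žnidarič, New J. Phys. **12**, 043001 (2010).

[12] M. Žnidarič, J. Stat. Mech. (2010) L05002; M. V. Medvedyeva, F. H. L. Essler and T. Prosen, Phys. Rev. Lett. **117**, 137202 (2016).

[13] T. Prosen and E. Ilievski, Phys. Rev. Lett. **111**, 057203 (2013); R. G. Pereira, V. Pasquier, J. Sirker and I. Affleck, J. Stat. Mech. (2014) P09037.

[14] T. Prosen, Nucl. Phys. B **886**, 1177 (2014), arXiv:1406.2258.

[15] A. De Luca, M. Collura and J. De Nardis, Phys. Rev. B **96**, 020403 (2017); E. Ilievski and J. De Nardis, Phys. Rev. Lett. **119**, 020602 (2017); M. Collura, A. De Luca and J. Viti, Phys. Rev. B **97**, 081111 (2018).

[16] B. Doyon, Commun. Math. Phys. **391**, 293 (2022).

[17] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[18] P. Jung and A. Rosch, Phys. Rev. B **75**, 245104 (2007).

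[19] M. Žnidarič, Phys. Rev. Lett. **125**, 180605 (2020).

---

# Supplemental Material

## I. MATRIX ELEMENTS OF THE CHARGES

### A. Operator space

A density $O$ at wavenumber $q$ stands for $\sum_ne^{iqn}O_n$. Commuting with $H$ moves each end of a string by at most one site. Let $BO$ be $[h_{-1,0},O]$, translated to start at site 0, so that $\|B\|\le2\|h\|$. At wavenumber $q$ the commutator acts as

$$
L_q=L+(e^{iq}-1)B+(e^{-iq}-1)B^\dagger=L+qA+O(q^2),\qquad A=i(B-B^\dagger). \tag{S1}
$$

In particular, $A$ is bounded and $AM=j$.

Group the strings by their length. Then $N$ is block diagonal with finite blocks, and $L_q$ is block diagonal up to a bounded part that changes the length by one. Hence $L_q$ is self-adjoint, and $\mathcal G_q=iL_q-\gamma N$ generates the contraction semigroup of the infinite chain. Finite combinations of strings are a core for both operators. On the domain of $\mathcal G_q$ we have $-{\rm Re}\langle\psi,\mathcal G_q\psi\rangle=\gamma\langle\psi,N\psi\rangle$.

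We will move $L$ across inner products by truncating vectors at length $\ell$. The error involves only the bounded part of $L$ acting on the components of lengths $\ell$ and $\ell+1$. It therefore vanishes as $\ell\to\infty$.

### B. Generating function

On auxiliary states $r=1,\dots,m-1$, define an operator-valued matrix by

$$
\mathsf L_{rr}=\cos r\eta+i\tanh a\,\sin r\eta\;\sigma^z,\qquad
\mathsf L_{r,r+1}=\frac{\sin(r+1)\eta}{\cosh a}\,\sigma^-,\qquad
\mathsf L_{r+1,r}=-\frac{\sin r\eta}{\cosh a}\,\sigma^+.
$$

Set

$$
Z_a=\sum_{p\ge0}\sigma^-\otimes(\mathsf L^{\otimes p})_{11}\otimes\sigma^+,\qquad
Y_a=\frac{i\sin\eta}{\cosh a}\,(Z_a^\dagger-Z_a). \tag{S2}
$$

This $Z_a$ is the operator of Ref. [14] at $\varphi=\pi/2+ia$. We use one result from that work: the terms of $Z_a$ decay exponentially in norm with their length, and their sum over translations commutes with $H$ up to boundary terms. Thus $LZ_a=0$.

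Spin flip exchanges $Z_a$ and $Z_a^\dagger$, so $Y_a$ lies in the spin sector. Strings in $Z_a$ start with $\sigma^-$ and strings in $Z_a^\dagger$ start with $\sigma^+$. The two families are therefore orthogonal to each other and to $M$.

Give each $\sigma^\pm$ a weight $z$ and each $\sigma^z$ a weight $z'$, with $z,z'\in[0,1]$. A letter fixes the step of the auxiliary index, and $\|\sigma^\pm\|^2=\frac12$. Hence

$$
\langle Z_a,z^Nz'^{N_z}Z_b\rangle=\frac{z^2}4\sum_p(\mathsf T^p)_{11},\qquad
1-\mathsf T=\frac{(2y-z\mathsf P)\,\mathsf S^2}{2\cosh a\cosh b}.
$$

Here $y=\cosh a\cosh b-z'\sinh a\sinh b$, the matrix $\mathsf S={\rm diag}(\sin r\eta)$ is invertible, and $\mathsf P$ is the adjacency matrix of a path with $m-1$ vertices.

For $a=b$, the matrix $\mathsf T$ has nonnegative entries and is similar to a symmetric matrix with eigenvalues below 1. The series then converges by the Perron–Frobenius theorem. Cauchy–Schwarz, applied to each entry of $\mathsf T^p$, extends this to $a\ne b$. Summing the series gives

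$$
\langle Y_a,z^Nz'^{N_z}Y_b\rangle=z^2\big[(2y-z\mathsf P)^{-1}\big]_{11}=z\,G\big({\rm arccosh}(y/z)\big),\qquad G(u)=\frac{\sinh(m-1)u}{\sinh mu}. \tag{S3}
$$

The case $z=z'=1$ is the known overlap [13,14]. For $z'=1$ we have $y=\cosh(a-b)$, so (S3) depends only on $a-b$ for every $z$.

Put $u=a-b$. Evaluating and differentiating (S3) at $z=z'=1$, we find

$$
\langle Y_a,Y_b\rangle=G(u),\qquad\langle Y_a,NY_b\rangle=K(u),\qquad\langle Y_a,(N+N_z)Y_b\rangle=G(u)+\cosh a\cosh b\;\Phi(u), \tag{S4}
$$

where

$$
K=G-G'\coth u=\frac{\coth mu}{\sinh u}-\frac{m\cosh u}{\sinh^2mu},\qquad
\Phi=-\frac{G'}{\sinh u}=\coth u\coth mu-1-\frac m{\sinh^2mu}. \tag{S5}
$$

Both functions are even and decay exponentially. In the strip $|{\rm Im}\,u|\le\alpha$ their only singularities are poles of order at most two at $\pm i\alpha$.

### C. Currents

Write $Z_b=\sigma^-\otimes V_b$. A two-site commutator gives

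$$
iBZ_b=\tfrac i2(\sigma^-\sigma^z-\Delta\,\sigma^z\sigma^-)\otimes V_b.
$$

The part of $Z_a$ that starts with $\sigma^-\sigma^z$ is $i\tanh a\sin\eta\;\sigma^-\sigma^z\otimes V_a$. It follows that $\langle Z_a,iBZ_b\rangle=\frac12\sin\eta\tanh a\,\langle Z_a,Z_b\rangle$ and $\langle Z_a^\dagger,iBZ_b\rangle=0$. Adding the adjoint and using spin-flip symmetry,

$$
\langle Y_a,AY_b\rangle=\frac{\sin\eta}2(\tanh a+\tanh b)\,G(a-b),\qquad\langle j,Y_a\rangle=\frac{\sin\eta}{2\cosh a},\qquad\langle j,M\rangle=0. \tag{S6}
$$

## II. BOLTZMANN EQUATION IN RAPIDITY SPACE

### A. Weight and velocity

Let $T_a(\lambda)=\tanh m(\lambda-a)$ and $t_a=\tanh a$, so that $f_a=\cosh a\,(T_a+t_a)$. Define the difference operator

$$
\delta P(\lambda)=P(\lambda+i\alpha/2)-P(\lambda-i\alpha/2).
$$

Any polynomial $F$ in $T_a,T_b$ has period $i\alpha$. The shifted function $\tilde F(z)=F(z+i\alpha/2)$ is obtained by replacing $\tanh$ with $\coth$. Let $P$ be analytic in the strip $|{\rm Im}\,z|\le\alpha/2$, with limits at its two ends. Integrating $P\tilde F$ around the strip gives

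$$
\int d\lambda\,(\delta P)\,F=i\alpha\,[PF]_{-\infty}^{+\infty}-2\pi i\sum_{z=a,b}{\rm Res}\,(P\tilde F). \tag{S7}
$$

We take $a\ne b$; the case $a=b$ follows by continuity.

From Eq. (3), $\mu=\delta(\tanh z)/2i\alpha$ and $\mu v=\sin\eta\;\delta(\tanh^2z)/4i\alpha$. Equation (S7) then yields

$$
\int\mu T_a=-t_a,\qquad\int\mu T_aT_b=1-(t_a-t_b)\coth m(a-b),
$$

$$
\int\mu vT_a=\frac{\sin\eta}2(1-t_a^2),\qquad\int\mu vT_aT_b=-\frac{\sin\eta}2(t_a^2-t_b^2)\coth m(a-b).
$$

Since $G(u)=\cosh u-\sinh u\coth mu$, these give $\int\mu f_a=0$ and $\int\mu f_af_b=G(a-b)$, and they reproduce (S6) with $A$ replaced by $v$. The map (6) is therefore an isometry that carries the projection of $A$ to $v$.

The map is also onto. If $g$ is orthogonal to 1 and to all $f_a$, differentiating $\int\mu gT_a=0$ in $a$ shows that the convolution of $\mu g$ with ${\rm sech}^2m\lambda$ vanishes. The Fourier transform of ${\rm sech}^2$ has no real zeros, so $g=0$.

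### B. Collision kernel

Let $\kappa(\lambda,\lambda')$ be either $K(\lambda-\lambda')/(\cosh\lambda\cosh\lambda')$ or $\Phi(\lambda-\lambda')$. We claim that

$$
\frac1{8\alpha^2}\iint d\lambda\,d\lambda'\,(\delta_\lambda\delta_{\lambda'}\kappa)\,[T_a(\lambda)-T_a(\lambda')]\,[T_b(\lambda)-T_b(\lambda')]=\kappa(a,b). \tag{S8}
$$

Fix $\lambda$ and apply (S7) in $\lambda'$, with $P(z)=\delta_\lambda\kappa(\lambda,z)$ and $F$ the product of the two brackets. The only singularities of $P$ are poles of order at most two at $z=\lambda\pm i\alpha/2$. They are canceled by the double zeros of $\tilde F$, so (S7) still holds. The inner integral equals

$$
2i\alpha\,\delta_\lambda\kappa(\lambda,a)\,[T_b(\lambda)-\coth m(a-b)]+(a\leftrightarrow b).
$$

Applying (S7) once more, $\int\delta_\lambda\kappa(\lambda,a)=0$ and $\int\delta_\lambda\kappa(\lambda,a)\,T_b=-2i\alpha\,\kappa(b,a)$. The total is $8\alpha^2\kappa(a,b)$, which proves (S8).

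It remains to compute the differences. Let $c_\pm=\cosh(\lambda\pm i\alpha/2)$, with primes for $\lambda'$, so that $\mu=\sin\alpha/(2\alpha c_+c_-)$. For the first choice of $\kappa$,

$$
c_+c_-c'_+c'_-\;\delta_\lambda\delta_{\lambda'}\kappa=X_1(u)\cosh(\lambda+\lambda')+X_2(u).
$$

Using (S5) and $\sinh(u+i\alpha)\sinh(u-i\alpha)=E(u)$, the coefficients are

$$
X_1=K(u)\cos\alpha-\tfrac12\sum_\pm K(u\pm i\alpha)=\frac{\cos\alpha\,\sin^2\alpha\,\coth mu}{E(u)\sinh u}, \tag{S9}
$$

$$
X_2=K(u)\cosh u-\tfrac12\sum_\pm K(u\pm i\alpha)\cosh(u\mp i\alpha)=\sin^2\alpha\left[\frac{\coth mu\,\cosh u\cosh2u}{E(u)\sinh u}-\frac m{\sinh^2mu}\right].
$$

Hence $\delta_\lambda\delta_{\lambda'}\kappa=4\alpha^2\mu(\lambda)\mu(\lambda')\,w$, with $w$ as in Eq. (5). Together with (S4), (S8) and $NM=0$, this proves Eq. (7).

For the second choice,

$$
\delta_\lambda\delta_{\lambda'}\Phi=2\Phi(u)-\sum_\pm\Phi(u\pm i\alpha)=\frac{2\sin^2\alpha\,\coth u\coth mu}{E(u)},
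$$

which proves Eq. (8).

Finally, $\cos\alpha\ge0$ and $E\le\cosh^2u$ give

$$
w\ge2\coth mu\coth2u-\frac m{\sinh^2mu}=2+\frac1{\sinh^2mu}\left[\frac{\sinh2(m-1)u}{\sinh2u}-(m-1)\right]\ge2.
$$

## III. SPECTRUM OF THE COLLISION OPERATOR

### A. Diagonalization

The Fourier transform $\int du\,e^{iku}G(u)$ is the positive function $\hat G$ of Eq. (11). Therefore $Y_a\mapsto e^{ika}\hat G(k)^{1/2}$ extends to a unitary map from $\mathcal K\ominus M$ onto $L^2(dk/2\pi)$.

Let $\Pi_n$ project onto $N=n$. Expanding (S3) in $z$ at $z'=1$ gives

$$
\langle Y_a,\Pi_nY_b\rangle=G_n(a-b),\qquad G_n(u)=\frac{(\mathsf P^{n-2})_{11}}{(2\cosh u)^{n-1}}\quad(n\ge2).
$$

The projection of $\Pi_n$ onto $\mathcal K\ominus M$ thus acts as the nonnegative multiplier $\hat G_n/\hat G$. Since $\sum_nnG_n=K$, monotone convergence gives, for every $\psi\in\mathcal K\ominus M$,

$$
\langle\psi,N\psi\rangle=\int\frac{dk}{2\pi}\,\Gamma(k)\,|\psi(k)|^2,\qquad\Gamma=\hat K/\hat G. \tag{S10}
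$$

Both sides may be infinite. The $Y_a$ span a dense subspace in the associated form norm. Indeed, if $\psi$ is form-orthogonal to all of them, the integrable function $(1+\Gamma)\hat G^{1/2}\psi$ has zero Fourier transform. So the closure of (7) is exactly the form of $N$ restricted to $\mathcal K$.

By (S6), the projected current $v$ maps to $\frac\pi2\sin\eta\,{\rm sech}(\pi k/2)\,\hat G^{-1/2}$. This proves Eq. (11), and shows that $\langle v,\mathcal J^{-1}v\rangle=(1-\Delta^2)d_m$.

### B. Explicit rates

Diagonalizing $\mathsf P$, with $\theta_r=r\alpha$, gives

$$
K(u)=\frac1m\sum_{r=1}^{m-1}\sin^2\theta_r\left[\frac2{\cosh u-\cos\theta_r}+\frac{\cos\theta_r}{(\cosh u-\cos\theta_r)^2}\right].
$$

The Fourier transform of $(\cosh u-\cos\theta)^{-1}$ is $2\pi\sinh[k(\pi-\theta)]/(\sin\theta\sinh\pi k)$. Using this formula and its $\theta$ derivative, and relabeling $r\to m-r$, we obtain

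$$
\hat K(k)=\frac{2\alpha}{\sinh\pi k}\sum_{r=1}^{m-1}\big[(\sin\theta_r+\csc\theta_r)\sinh k\theta_r-k\cos\theta_r\cosh k\theta_r\big]. \tag{S11}
$$

For $m=3$ this reduces to Eq. (10). At $k=0$ it gives $\hat K(0)=\alpha\sum_r(\sin\theta_r+\csc\theta_r)$. Dividing by $\hat G(0)=\alpha\cot(\alpha/2)=\alpha\sum_r\sin\theta_r$ yields $\Gamma_0$.

Next, integrate the first expression for $X_1$ in (S9) against $1-\cos ku$. The double zero at $u=0$ cancels the poles of $K(u\pm i\alpha)$, so the contours can be shifted by $\mp i\alpha$. The result is

$$
\int du\,X_1(u)(1-\cos ku)=(\cosh\alpha k-\cos\alpha)\hat K(k)-(1-\cos\alpha)\hat K(0)=\alpha\sin\alpha\,[\Gamma(k)-\Gamma_0].
$$

This is Eq. (9). For $m\ge3$, the $u^{-2}$ singularity of $X_1$ gives $\Gamma(k)\sim|k|\cot\alpha$ at large $|k|$.

### C. Large denominators

We have $\hat K(0)=2\ln m+O(1)$ and $0<K(u)\le\coth2u/\sinh u$. Consequently

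$$
0\le\hat K(0)-\hat K(k)\le{\rm const}\cdot k^2,
$$

uniformly in $m$. Also $\hat G(k)\to2/(1+k^2)$, so $\Gamma(k)/\ln m\to1+k^2$.

For $m\ge3$, the inequality $\Gamma\ge\Gamma_0$ gives

$$
1\le\frac{\hat K(0)}{\hat K(k)}\le\frac{\hat G(0)}{\hat G(k)}\le{\rm const}\,(1+k^2)\cosh\frac{\pi k}3.
$$

Dominated convergence therefore applies to $d_m\ln m$, to $\langle1/\Gamma\rangle_k\ln m$ and to $\langle\Gamma\rangle_k/\ln m$. The probability density $\frac\pi4{\rm sech}^2(\pi k/2)$ has second and fourth moments $\frac13$ and $\frac7{15}$. The three limits are thus $\frac14$, $\frac34$ and $\frac85$.

## IV. WEAK-NOISE LIMIT

The argument combines averaging in the spirit of Davies [17] with hydrodynamic projection [16]. Let $\mathcal Q$ be the space of $\phi$ in the spin sector with $L\phi=0$ and $\langle\phi,N\phi\rangle<\infty$. Under completeness, Sec. III A identifies $\mathcal Q$ with the form domain of $\mathcal J$.

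Fix $q$, $s>0$ and a vector $O$, and let $\psi_\gamma=(s-\mathcal G_{\gamma q}/\gamma)^{-1}O$. Then

$$
s\|\psi_\gamma\|^2+\langle\psi_\gamma,N\psi_\gamma\rangle={\rm Re}\langle\psi_\gamma,O\rangle,
$$

so $\psi_\gamma$ and $N^{1/2}\psi_\gamma$ are bounded. Let $\psi$ be a weak limit point as $\gamma\to0$. For any finite combination of strings $\phi$,

$$
\langle\phi,(s+N)\psi_\gamma\rangle-\frac i\gamma\langle L\phi,\psi_\gamma\rangle-\frac i\gamma\langle\phi,(L_{\gamma q}-L)\psi_\gamma\rangle=\langle\phi,O\rangle. \tag{S12}
$$

Multiplying by $\gamma$ and taking the limit gives $\langle L\phi,\psi\rangle=0$. Hence $\psi\in\mathcal Q$.

By truncation, (S12) also holds for $\phi\in\mathcal Q$, with the second term absent. Using (S1), its limit is

$$
\langle\phi,(s+N-iqA)\psi\rangle=\langle\phi,O\rangle\qquad\text{for all }\phi\in\mathcal Q.
$$

This equation has at most one solution in $\mathcal Q$, as one sees by testing the difference of two solutions against itself. So the whole family converges weakly. Under completeness, $\psi$ is $(s+\mathcal J-iqv)^{-1}$ applied to the projection of $O$ onto $\mathcal K$.

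Taking $O=j$ and $q=0$ gives the second limit in Eq. (16). Taking $O=M$ gives convergence of the Laplace transform of $S(\gamma q,t/\gamma)$. That function is bounded by 1. Its time derivative is bounded by $\|\mathcal G_{\gamma q}M\|/\gamma\le2\|B\||q|$. The Arzelà–Ascoli theorem and uniqueness of Laplace transforms then give the first limit.

## V. DIFFUSION CONSTANT

Write $N_s=s+\gamma N$ and $\psi=(N_s-iL)^{-1}j$. The dynamics preserves Hermiticity, so $R(s)=\langle j,\psi\rangle$ is real and equals $\langle\psi,N_s\psi\rangle$.

### A. Bounds at any noise strength

Since $Nj=2j$ and $\|j\|^2=\frac12$, Cauchy–Schwarz gives $R\le\langle j,N_s^{-1}j\rangle\le1/4\gamma$.

For the lower bound, let $\phi$ be a finite combination of the $Y_a$. Since $L\phi=0$, we have $\langle\phi,j\rangle=\langle\phi,N_s\psi\rangle$, and so

$$
R(s)\ge\frac{|\langle\phi,j\rangle|^2}{\langle\phi,N_s\phi\rangle}.
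$$

This is a bound of the type introduced in Ref. [18]. Let $s\to0$ and optimize over $\phi$. By the density shown in Sec. III A, the supremum is $\langle v,\mathcal J^{-1}v\rangle/\gamma$. This proves Eq. (13).

Next let $L_z=\partial_\Delta L$, which leaves the positions of the $\sigma^\pm$ unchanged. On strings with $n$ such letters, at most $2n$ bonds act, each with norm at most $\frac12$. Therefore

$$
|\langle\phi,L_z\phi'\rangle|\le\langle\phi,N\phi\rangle^{1/2}\langle\phi',N\phi'\rangle^{1/2}.
$$

Let $L'$ and $R'$ refer to the anisotropy $\Delta'$, and put $\psi'=(N_s+iL')^{-1}j$. Truncation justifies the resolvent identity $R'-R=-i(\Delta-\Delta')\langle\psi',L_z\psi\rangle$. It follows that

$$
|R-R'|\le\frac{|\Delta-\Delta'|}\gamma\sqrt{RR'}.
$$

Because $|R-R'|/\sqrt{RR'}\ge|\ln(R/R')|$, this proves Eq. (14).

Now fix any $|\Delta|<1$. For small $\gamma$ there is a point $\Delta'=\cos(\pi l/m)$ with $m\le\gamma^{-1}\ln(1/\gamma)$ and $|\Delta-\Delta'|=o(\gamma)$. Since $\hat K(k)\le\hat K(0)$,

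$$
d_m\ge\frac1{2\hat K(0)}=\frac1{4\ln m+O(1)}.
$$

Equations (13) and (14) then give Eq. (15).

### B. Saturation at weak noise

Take any sequence $\gamma\to0$. Choose $s\le\gamma$ with $\gamma|R(s)-D|\to0$, and set $\chi=\gamma\psi$. Then

$$
(s/\gamma)\|\chi\|^2+\langle\chi,N\chi\rangle=\gamma R\le\tfrac14.
$$

Matrix transposition is unitary on densities, commutes with $N$ and anticommutes with $L$. The current $j$ is odd under it, while all strings with $N=0$ are even. Split $\chi=\chi_e+\chi_o$ into even and odd parts. Since $N\ge1$ on odd vectors, $\chi_o$ is bounded.

For a finite combination of strings $\phi$, the even part of the resolvent equation gives

$$
|\langle L\phi,\chi_o\rangle|=|\langle\phi,N_s\chi_e\rangle|\le\tfrac\gamma2\big(\|\phi\|+\|N^{1/2}\phi\|\big)\to0.
$$

Along a subsequence, $\chi_o$ therefore converges weakly to some $\chi_*\in\mathcal Q$. By lower semicontinuity, $\langle\chi_*,N\chi_*\rangle\le\lim\gamma R=\langle j,\chi_*\rangle$. Under completeness this gives

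$$
\lim\gamma R\le2\langle j,\chi_*\rangle-\langle\chi_*,N\chi_*\rangle\le\langle v,\mathcal J^{-1}v\rangle.
$$

Combined with Eq. (13), this proves Eq. (17).

Finally, let $U_n$ be the set of $\Delta\in(-1,1)$ for which $\gamma D<1/n$ at some $\gamma<1/n$. It is open by Eq. (14). By Eqs. (12) and (17) it contains every $\cos(\pi l/m)$ with $m$ large enough, so it is dense. By Baire's theorem $\bigcap_nU_n$ is a dense $G_\delta$ set, and $\liminf_{\gamma\to0}\gamma D=0$ on it.

## VI. ERROR OF THE RELAXATION-TIME APPROXIMATION

Fix $t$ and let $g(\xi)=e^{-t/\xi}$ for $\xi>0$. With $y=t/\xi$,

$$
|\xi^2g''(\xi)|=|y^2-2y|\,e^{-y}<\tfrac12.
$$

Both functions $\pm g(\xi)-\frac12\ln\xi$ are therefore convex. Jensen's inequality for $\xi=1/\Gamma(k)$ gives

$$
\big|\langle g(\xi)\rangle_k-g(\langle\xi\rangle_k)\big|\le\tfrac12\big[\ln\langle1/\Gamma\rangle_k+\langle\ln\Gamma\rangle_k\big]\le\tfrac12\ln\big[\langle1/\Gamma\rangle_k\langle\Gamma\rangle_k\big].
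$$

Since $\langle g(\xi)\rangle_k=C(t)/C(0)$ and $\langle\xi\rangle_k=\gamma\tau$, this is Eq. (18).
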